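\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UH}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\sca}{\mathrm{sc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension of planar elliptic measures]{Optimal first-order bounds for the dimension of planar elliptic measures}
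\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve both exponents $2/(K+1)$ and $2K/(K+1)$ in Guill\'en-Mola's bounds for the dimension of planar elliptic measure. In finitely connected domains, $K$ can be replaced by $\frac{1+\theta}2K+\frac{1-\theta}2K^{-1}$, and we identify the best $\theta$ as a universal constant of conformal mappings. It lies in $(0.58,1/\sqrt2)$ for general matrices, in $(0.53,1/\sqrt2)$ for scalar ones, and in $(0.879,1)$ for symmetric ones. In arbitrary domains the upper bound holds with an absolute $\theta<1$, and the same three constants give its exact first-order behavior as $K\to1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper studies how far from $1$ the dimension of a planar elliptic measure can be when only the ellipticity of the matrix is known. We improve the known upper and lower bounds at every ellipticity, and we characterize the best constant in the new bounds.

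Let $\Omega\subset\R^2=\C$ be a domain with non-polar complement. A real measurable $2\times2$ matrix $A$ has \emph{ellipticity constant} $\lambda>1$ if
\begin{equation}\label{ell}
\langle A(z)\xi,\xi\rangle\ge\lambda^{-1}\max\{|\xi|^2,|A(z)\xi|^2\}\quad\text{for all }\xi\in\R^2\text{ and a.e. }z.
\end{equation}
This condition is invariant under transposition. For symmetric $A$ it says that the eigenvalues lie in $[\lambda^{-1},\lambda]$. We write $\omega_{\Omega,A}$ for the elliptic measure of $L_A=-\divv A\nabla$, whose null sets do not depend on the pole, and
$$\dim_\HH\omega_{\Omega,A}=\inf\{\dim_\HH F:\omega_{\Omega,A}(F^c)=0\}.$$

Harmonic measure has dimension $1$ in simply connected domains by Makarov \cite{Ma}, and at most $1$ in all planar domains by Jones and Wolff \cite{JW}, see also \cite{Wo}. Elliptic measure can have dimension close to $2$, as shown by Sweezy \cite{Sw}. Perstneva \cite{Pe}, building on David and Mayboroda \cite{DM}, obtained dimensions above $1$ with scalar coefficients.

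We consider three classes $\CC$ of matrices satisfying \eqref{ell}: all of them ($\CC=\gen$), the symmetric ones ($\CC=\sym$), and the scalar ones $a(z)Id$ ($\CC=\sca$). Put
$$K=\begin{cases}\lambda+\sqrt{\lambda^2-1}&\text{if }\CC=\gen,\\ \lambda&\text{if }\CC=\sym\text{ or }\sca,\end{cases}\qquad k=\frac{K-1}{K+1}.$$
The best bounds that we know of in the literature are those of \cite[Theorem 1.3]{GM}.

\begin{theorem}[Guill\'en-Mola]\label{thmGM}
The measure $\omega_{\Omega,A}$ is carried by a set of $\sigma$-finite $\HH^{2K/(K+1)}$ measure. If $\Omega$ is finitely connected, it is absolutely continuous with respect to a Hausdorff measure with gauge $r^{2/(K+1)-o(1)}$.
\end{theorem}

The two exponents are $1+k$ and $1-k$, and they come from Astala's distortion theorem \cite{As}. In our results $K$ is replaced by
\begin{equation}\label{Ktheta}
K_\theta=\frac{1+\theta}2K+\frac{1-\theta}2K^{-1}=\frac{1+2\theta k+k^2}{1-k^2},
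\end{equation}
which increases with $\theta$ and equals $K$ at $\theta=1$. Let $D_\gen=\partial_x$, $D_\sca=\partial_y$ and $D_\sym=\nabla$, and define
\begin{equation}\label{theta}
\theta_\CC=\lim_{\delta\to0}\frac2{\log(1/\delta)}\sup_h\int_\delta^1\!\!\int_0^1\big|D_\CC\log|h'(x+iy)|\big|\,dx\,dy,
\end{equation}
where $h$ runs over the univalent functions in the upper half-plane $\UH$. The first result concerns finitely connected domains.

\begin{theorem}\label{thmA}
Let $\theta=\theta_\CC$. If $\Omega$ is finitely connected and $A$ belongs to $\CC$, then
\begin{gather*}
\dim_\HH\omega_{\Omega,A}\le\frac{2K_\theta}{K_\theta+1}=1+k\frac{\theta+k}{1+\theta k},\\
\omega_{\Omega,A}\ll\HH^s\quad\text{for all }s<\frac2{K_\theta+1}=1-k\frac{\theta+k}{1+\theta k}.
\end{gather*}
For every $\lambda>1$ there are simply connected domains $\Omega_\pm$ and matrices $A_\pm$ in $\CC$ with
$$\dim_\HH\omega_{\Omega_+,A_+}\ge1+k\frac{\theta-k}{1-\theta k},\qquad \dim_\HH\omega_{\Omega_-,A_-}\le1-k\frac{\theta-k}{1-\theta k}.$$
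Hence, for each of the two bounds, $\theta_\CC$ is the smallest constant that works for all $\lambda$.
\end{theorem}

\begin{theorem}\label{thmB}
We have
$$0.58<\theta_\gen<\tfrac1{\sqrt2},\qquad0.53<\theta_\sca<\tfrac1{\sqrt2},\qquad0.879<\theta_\sym<1.$$
\end{theorem}

For instance, for general matrices in finitely connected domains, Theorem \ref{thmGM} holds with
$$\lambda+\sqrt{(\lambda^2-1)/2}\qquad\text{in place of}\qquad\lambda+\sqrt{\lambda^2-1}.$$
Next we remove the topological assumption from the upper bound.

\begin{theorem}\label{thmC}
For every $\theta\in(\theta_\CC,1)$ there is $\beta>0$, independent of $\lambda$, such that for every domain $\Omega$ and every $A$ in $\CC$,
$$\dim_\HH\omega_{\Omega,A}\le\frac{2K'}{K'+1},\qquad K'=\max\Big\{K_\theta,\frac K{1+\beta}\Big\}.$$
\end{theorem}

Thus the bound $2K_\theta/(K_\theta+1)$ holds in all domains for any $\theta>\theta_\CC$, once $\lambda$ is close enough to $1$. Since $K/(1+\beta)\le K_{(1-\beta)/(1+\beta)}$, it also holds for all $\lambda$ with an absolute constant $\theta<1$. So both exponents of Theorem \ref{thmGM} are improved in every case. Together with the examples in Theorem \ref{thmA}, we obtain the exact behavior at small ellipticity.

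\begin{coro}
As $\lambda\to1$, the supremum of $\dim_\HH\omega_{\Omega,A}$ over all planar domains and all $A$ in $\CC$ is $1+\theta_\CC k+o(k)$. Over finitely connected domains, the supremum and the infimum are $1\pm\theta_\CC k+O(k^2)$.
\end{coro}

We do not obtain closed expressions for the constants $\theta_\CC$, nor the extremal dimensions at a fixed $\lambda>1$. We also do not know whether Theorem \ref{thmC} holds with $K'=K_{\theta_\CC}$.

A comment on \eqref{ell} is needed. In \cite{GM} the ellipticity constant is defined as a number $\Lambda$ with
\begin{equation}\label{ell2}
\langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2,\qquad|A\xi|\le\Lambda|\xi|.
\end{equation}
For symmetric matrices the two definitions agree. For general matrices, the value of $K$ in \cite{GM} is taken from \cite{AN} and requires \eqref{ell}. Condition \eqref{ell2} gives \eqref{ell} for $A/\Lambda$ with $\lambda=\Lambda^2$, so our theorems apply with this $\lambda$. The next result shows that the square is necessary, so that the non-symmetric case of Theorem \ref{thmGM} has to be read with \eqref{ell}.

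\begin{prop}\label{propD}
For every large $\Lambda$ there is a matrix $A$ in the unit disc $\D$ that satisfies \eqref{ell2} and has $\dim_\HH\omega_{\D,A}\le C\Lambda^{-2}\log\Lambda$, with $C$ absolute.
\end{prop}

Let us describe the proofs and their sources. As in \cite{GM}, elliptic measure is a quasiconformal image of a harmonic measure. As in \cite{As}, we embed the mapping in a holomorphic motion, along which $2/\dim-1$ behaves like a positive harmonic function. Refinements of Harnack's inequality for such functions were used in \cite{Sm,PS}. Here we compute the derivative of that function at the origin, and we choose a motion whose initial direction lies in a segment for the classes $\gen$ and $\sca$. In general domains, the error in the derivative is controlled by the critical values of the Green function, which lower the dimension as in \cite{JW}.

The upper bounds in Theorem \ref{thmB} use the critical point count from OpenAI's work on the Brennan and Kraetzer conjectures \cite{O1,O2}, in the form given by Binder, Ivrii, Prause and Smirnov \cite{BIPS}. Their strictness is a soft version of Hedenmalm's zero packing phenomenon \cite{He1}. Box averages were used for quasicircles by Ivrii \cite{Iv}. The lower bounds use random snowflakes in the manner of Beliaev and Smirnov \cite{BS}, with a parameter taken from \cite{AIPP}.

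\section{Preliminaries}

\subsection{Notation}
The class $\CC$ and the number $\lambda$ are fixed. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\lambda$ unless we say otherwise. Points of $\UH$ are written $w=x+iy$. A dot denotes the derivative at $t=0$ in the direction of the positive real axis. For an interval $I$ and an integer $m\ge2$, we set $B_{I,m}=I\times(|I|/m,|I|]$. Let
$$S_\gen=i[-1,1],\qquad S_\sca=[-1,1],\qquad S_\sym=\overline\D,\qquad\|\zeta\|=\max_{\eps\in S_\CC}\real(\eps\zeta).$$
Thus $\|\zeta\|$ is $|\imag\zeta|$, $|\real\zeta|$ or $|\zeta|$, respectively. For locally univalent $h$ we put
$$\phi_h=2iy\,\frac{h''}{h'},\qquad\text{so that}\qquad\|\phi_h\|=2y\big|D_\CC\log|h'|\big|.$$
If $h$ is univalent in $B(w,y/2)$, then $\phi_h$ and $y\nabla\phi_h$ are bounded at $w$ by an absolute constant, by Koebe's theorem. Standard facts on quasiconformal mappings are taken from \cite{AIM}.

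\subsection{Reduction to a pole at infinity}
By \cite[Section 2.2]{GM}, we may assume that $\Omega$ is Wiener regular and that $A=Id$ near the pole. A M\"obius map conjugates $A$ by rotations, so it preserves $\CC$. We therefore work with \emph{normalized pairs} $(E,A)$. This means that $E\subset\C$ is compact, $\Omega=\widehat\C\setminus E$ is a Wiener regular domain, and $A$ is a matrix of class $\CC$ in $\C$ that equals $Id$ near $\infty$.

Let $\omega$ be the elliptic measure with pole at $\infty$. Let $G=\log|z|+O(1)$ be the Green function of $L_{A^T}$, extended by zero to $E$. Then, see \cite[Section 5.2]{GM},
\begin{equation}\label{riesz}
\divv A^T\nabla G=2\pi\omega.
\end{equation}
For every disc $B$, and every $z\in E$ and $r>0$, we have
\begin{equation}\label{Gomega}
\omega(\overline B)\lesssim\sup_{2B}G,\qquad\sup_{B(z,r)}G\lesssim\int_0^{4r}\omega(B(z,s))\frac{ds}s.
\end{equation}
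The first estimate follows from \eqref{riesz} and Caccioppoli's inequality. For the second, apply Harnack's inequality to the solution in $B(z,2r)$ with boundary values $G$. It majorizes $G$, and its value at $z$ is the Green potential of $2\pi\omega$, whose kernel is $\lesssim\log(4r/|z-\zeta|)$ by \cite{DK}.

\subsection{Two elementary lemmas}

\begin{lemma}\label{harnack}
If $u\ge0$ is harmonic in $\D$, $u(0)=1$ and $\dot u=2a$, then $1/K_{-a}\le u(k)\le K_a$.
\end{lemma}

\begin{proof}
By the Herglotz formula, $u(k)$ is the mean of $(1-k^2)/(1-2kc+k^2)$ for a probability measure on $\{-1\le c\le1\}$ with barycenter $a$. The integrand is convex in $c$. Jensen's inequality gives the lower bound, and comparison with the chord gives the upper bound.
\end{proof}

We call a continuous function $F$ on $\{0<y\le1\}$ \emph{slowly varying} if $F(w)-F(w')$ is bounded over the pairs at hyperbolic distance at most $1$. We write
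$$\DD_{I,m}F=\frac1{|I|}\int_I\big(F(x+i|I|/m)-F(x+i|I|)\big)\,dx.$$

\begin{lemma}\label{mart}
Let $F$ be real and slowly varying. Suppose that, for some $m$, $\DD_{I,m}F\le a\log m$ for all sufficiently short $I$. Then $\limsup_{y\to0}F(x+iy)/\log(1/y)\le a$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
Let $I_j$ be the $m$-adic interval of length $m^{-j}$ containing $x$, and let $F_j(x)$ be the mean of $F(\cdot+im^{-j})$ over $I_j$. The increments $F_{j+1}-F_j$ are uniformly bounded, and their conditional expectations are $\DD_{I_j,m}F$. The strong law for martingales gives $\limsup F_j/j\le a\log m$ a.e. Finally, $F(x+iy)-F_j(x)$ is bounded for $m^{-j-1}\le y\le m^{-j}$.
\end{proof}

\section{Harmonic factorization along a holomorphic motion}

For a normalized pair $(E_0,Id)$, we denote the domain, the harmonic measure and the Green function by $\Omega_0$, $\omega_0$ and $G_0$. Locally $G_0=\imag g$ with $g$ holomorphic, and $g'$ is single-valued. If $E_0$ is connected, $h=g^{-1}$ is a conformal map of the half-cylinder $\UH/2\pi\Z$ onto $\C\setminus E_0$. We call it the \emph{Green parametrization}.

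Let $\eps:\Omega_0\to S_\CC$ be measurable. A \emph{motion with direction} $\eps$ is a family $\Phi_t$, $t\in\D$, of principal quasiconformal mappings whose Beltrami coefficients $\mu_t$ have a common compact support, depend holomorphically on $t$, and satisfy
$$\|\mu_t\|_\infty\le|t|,\qquad\dot\mu=\eps\,\frac{\overline{g'}}{g'}\,\mathbf 1_{\Omega_0}.$$
Then $\Phi_t(z)$ is holomorphic in $t$, $\Phi_0$ is the identity, and $\dot\Phi$ is the Cauchy transform of $\dot\mu$.

\begin{lemma}\label{motion}
For every normalized pair $(E,A)$ there are $E_0$, $\eps$ and a motion with direction $\eps$ such that $\Phi_k(E_0)=E$, $G\circ\Phi_k=G_0$ and $\omega=(\Phi_k)_*\omega_0$. Moreover, $\mu_t=0$ a.e.\ on $\Phi_k^{-1}(\{A=Id\})$.
\end{lemma}

\begin{proof}
We regard vectors as complex numbers and write $A^T\nabla G=\tau\nabla G$, with $\tau=1$ where $\nabla G=0$. Locally in $\Omega$ there is $\widetilde G$ with $i\nabla\widetilde G=\tau\nabla G$. The function $\mathcal G=\widetilde G+iG$ satisfies
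\begin{equation}\label{conj}
2\bar\partial\mathcal G=i(1-\tau)\nabla G,\qquad2\,\overline{\partial\mathcal G}=-i(1+\tau)\nabla G.
\end{equation}
Let $\Psi$ be the principal mapping whose Beltrami coefficient is that of $\mathcal G$ in $\Omega$, and $0$ on $E$. Put $\Phi=\Psi^{-1}$ and $E_0=\Psi(E)$. By Stoilow factorization $g=\mathcal G\circ\Phi$ is holomorphic, so $G\circ\Phi=G_0$. Identity \eqref{riesz} says that $2\pi\int\psi\,d\omega=\int_\Omega d\psi\wedge d\widetilde G$ for $\psi\in C_c\cap W^{1,2}$. The right-hand side is invariant under quasiconformal changes of variables, and hence $\omega=\Phi_*\omega_0$. By \eqref{conj}, the Beltrami coefficient of $\Phi$ in $\Omega_0$ is
$$kb\,\frac{\overline{g'}}{g'},\qquad\text{where}\quad kb=\frac{1-\tau}{1+\tau}\circ\Phi.$$

We claim that there are measurable $\eps\in S_\CC$ and $s\in\overline\D$, both zero where $b=0$, with
\begin{equation}\label{lens}
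b=\frac{\eps+sk}{1+\bar\eps sk}.
\end{equation}
For symmetric $A$, the inequality $\langle(\lambda-A)\xi,(A-\lambda^{-1})\xi\rangle\ge0$ gives $1+|\tau|^2\le(\lambda+\lambda^{-1})\real\tau$, that is, $|b|\le1$. For scalar $A$, $b$ is also real. In the classes $\sym$ and $\sca$ we take $\eps=b$ and $s=0$.

In the class $\gen$ we have $k^2=(\lambda-1)/(\lambda+1)$, and \eqref{ell} gives $\real\tau\ge1/\lambda$ and $\real(1/\tau)\ge1/\lambda$. These two inequalities are equivalent to
$$(1-k^2)|\real b|\le k(1-|b|^2).$$
If $b=\pm i$, take $\eps=b$ and $s=0$. Otherwise $b\in\D$, and $2|\real b|/(1-|b|^2)$ is the hyperbolic sine of the distance from $b$ to the geodesic $(-i,i)$. So this distance is at most the hyperbolic distance from $0$ to $k$, and \eqref{lens} holds with $\eps$ the nearest point of the geodesic. This proves the claim.

It remains to set
$$\mu_t=t\,\frac{\eps+st}{1+\bar\eps st}\,\frac{\overline{g'}}{g'}\,\mathbf 1_{\Omega_0},$$
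for which $\Phi_k=\Phi$.
\end{proof}

The examples will come from the following converse.

\begin{lemma}\label{converse}
Let $E_0$ be connected and let $\eps:\Omega_0\to S_\CC$ vanish near $\infty$. Let $\Phi$ be a quasiconformal mapping of $\C$ with Beltrami coefficient $k\eps\,\overline{g'}/g'$ in $\Omega_0$. Then $\Phi_*\omega_0$ is the elliptic measure of a normalized pair $(\Phi(E_0),A)$. If $\CC=\gen$, each $A(z)$ can be taken to be a rotation.
\end{lemma}

\begin{proof}
Write $g\circ\Phi^{-1}=\widetilde G+iG$. Reading \eqref{conj} backwards gives $i\nabla\widetilde G=\tau\nabla G$, with $\tau\circ\Phi=(1-k\eps)/(1+k\eps)$. In the class $\gen$ we have $|\tau|=1$ and $\real\tau\ge1/\lambda$, and in the class $\sca$ we have $\tau\in[1/\lambda,\lambda]$. In both cases let $A^T$ be multiplication by $\tau$. In the class $\sym$, let $A$ be the symmetric matrix with determinant $1$ that sends $\nabla G$ to $\tau\nabla G$. Its trace is $(1+|\tau|^2)/\real\tau\le\lambda+1/\lambda$. Put $A=Id$ on $\Phi(E_0)$. Then $G$ is the Green function of $L_{A^T}$, and $\omega=\Phi_*\omega_0$ as in the previous proof.
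\end{proof}

\section{Conformal mappings and proof of Theorem \ref{thmB}}

\subsection{Box averages}
Let $M(\delta)$ be the supremum of $\int_\delta^1\int_0^1\|\phi_h\|\,dx\,dy/y$ over the univalent functions in $\UH$. Splitting $[0,1]$ into dyadic intervals and rescaling shows that $n\mapsto M(2^{-n})$ is subadditive. Since $M$ is monotone, the limit \eqref{theta} exists.

\begin{lemma}\label{box}
Let $\theta>\theta_\CC$. For every large $m$ there is $m'>m$ such that, whenever $h$ is univalent in $m'I\times(|I|/m',m'|I|)$,
$$\iint_{B_{I,m}}\|\phi_h\|\frac{dx\,dy}y\le\theta|I|\log m.$$
\end{lemma}

\begin{proof}
We may take $I=[0,1]$. For large $m$ we have $M(1/m)<\theta\log m$. If no $m'$ worked, a subsequence of the counterexamples, normalized at $i$, would converge to a univalent function in $\UH$ contradicting this inequality.
\end{proof}

\subsection{The lower bounds}
Let $N=20$ and $a=(\log N)/(N-1)$. The relation $\cos(s/2)=\sqrt N\cos(w/2)$ defines a conformal map $s$ of $\UH$ onto $\UH$ minus vertical slits based at $2\pi\Z$. The function $s(w)-w$ is $2\pi$-periodic, has nonnegative imaginary part, and tends to $i\log N$ as $y\to\infty$. With $\zeta=e^{iw}$ we have $s'=(1-\zeta)(1+1.8\zeta+\zeta^2)^{-1/2}$. Hence
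$$\log s'=-\sum_{m\ge1}\frac{c_m}m\zeta^m,\qquad c_m=1-T_m(-0.9)\in[0,2],$$
where $T_m$ are the Chebyshev polynomials. In particular $c_1=1.9$ and $c_3=1.216$.

Let $\xi_0,\dots,\xi_n$ be independent and uniform in $[0,2\pi]$, and set
$$s_j(w)=N^{-j}\big(s(N^jw+\xi_j)-\xi_j\big),\qquad h=s_0\circ\dots\circ s_n.$$
Then $\log h'(w)=\sum_j(\log s')(N^jW_j+\xi_j)$, where $W_j=s_{j+1}\circ\dots\circ s_n(w)$. We claim that
\begin{equation}\label{cond}
\mathbb E[\log h'(w)\mid\xi_j]=(\log s')(N^jw+\xi_j+ia_j),\qquad a_j=a(1-N^{j-n}).
\end{equation}
Indeed, the term of index $l\ne j$ has mean zero in $\xi_l$. The term of index $j$ extends to a bounded periodic holomorphic function of $\xi_{j+1}\in\UH$. Its mean is therefore its limit at $i\infty$, which amounts to replacing $s_{j+1}$ by the translation by $iN^{-j-1}\log N$. Repeating this with $\xi_{j+2},\dots,\xi_n$ proves \eqref{cond}.

Differentiate \eqref{cond}, apply Jensen's inequality to $\|\cdot\|$, and integrate over $[0,2\pi]\times[aN^{-j},aN^{1-j}]$. Summing in $j$, dividing by $2\pi n\log N$ and letting $n\to\infty$, we get
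$$\theta_\CC\ge\frac1{\pi\log N}\int_a^{Na}\!\!\int_0^{2\pi}\Big\|\sum_{m\ge1}c_me^{imx}e^{-m(y+a)}\Big\|\,dx\,dy.$$
We test the inner integral against $e^{-ix}$, $\sgn\sin x$ and $\sgn\cos x$. With $b_m=c_m(1-N^{-m})e^{-2ma}/(m^2\log N)$, this gives respectively
$$\theta_\sym\ge2b_1,\qquad\theta_\gen\ge\frac4\pi(b_1+b_3+\cdots),\qquad\theta_\sca\ge\frac4\pi(b_1-b_3+b_5-\cdots).$$
Here $e^{-2a}=0.72954\ldots$, $b_1=0.43956\ldots$, $b_3=0.0175\ldots$ and $b_7+b_{11}+\cdots<0.002$. The three lower bounds of Theorem \ref{thmB} follow.

\subsection{An extremal mapping}
Stationary laws on spaces of univalent functions, as in the next proof, also appear in \cite{O2}.

\begin{lemma}\label{extremal}
There are a Green parametrization $h$ and a compactly supported probability measure $\varrho$ on $\C$ such that, for a.e.\ $x$ and every continuous $\Gamma$,
\begin{equation}\label{typical}
\lim_{\delta\to0}\frac1{\log(1/\delta)}\int_\delta^1\Gamma(\phi_h(x+iy))\frac{dy}y=\int\Gamma\,d\varrho.
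\end{equation}
Moreover, $\int\|\zeta\|\,d\varrho=\theta_\CC$ and $\int\|\zeta\|^2d\varrho>\theta_\CC^2$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the compact space of univalent $f$ in $\UH$ with $f(i)=0$ and $f'(i)=1$. For $j=0,1$, let $f_j\in\mathcal U$ be the normalization of $f((w+j)/2)$, so that $\phi_{f_j}(w)=\phi_f((w+j)/2)$. Let $P$ be the Markov operator that moves $f$ to $f_0$ or $f_1$ with equal probabilities. If $\alpha(f)=\int_{1/2}^1\int_0^1\|\phi_f\|\,dx\,dy/y$, then
$$\max_{\mathcal U}\sum_{j<n}P^j\alpha=M(2^{-n}).$$
Hence $\int\alpha\,d\sigma\le\theta_\CC\log2$ for every stationary law $\sigma$. Equality holds for any weak limit of the Ces\`aro averages of the chains started at maximizers. So it also holds for some extreme stationary law $\sigma$.

The map $(f,x)\mapsto(f_{\lfloor2x\rfloor},2x\bmod1)$ is then ergodic for $\sigma\times dx$, see \cite[Chapter I]{Ki}. Let $\varrho$ be the law of $\phi_f(w)$ under $d\sigma\,dx\,dy/(y\log2)$ on $\mathcal U\times[0,1]\times[\frac12,1]$. Then $\int\|\zeta\|\,d\varrho=\theta_\CC>0$. The function $\|\phi_f\|$ is never a positive constant on an open set, because neither $1/y$ nor $\log y$ is harmonic. Thus $\int\|\zeta\|^2d\varrho>\theta_\CC^2$.

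For $x\in\R$, let $p(x)$ be the $\sigma$-measure of the set of $f$ for which \eqref{typical} fails at $x$. By Birkhoff's theorem, $p=0$ a.e.\ in $[0,1]$. Stationarity gives $p(x)=2^{-n}\sum_{0\le j<2^n}p(2^{-n}(x+j))$, so $p=0$ a.e.\ in $\R$. Fix $f$ satisfying \eqref{typical} a.e.\ in $\R$.

The map $\chi(w)=\tan(w/2)$ sends the half-cylinder conformally onto $\UH\setminus\{i\}$, so $h=1/(f\circ\chi)$ is a Green parametrization. At a.e.\ boundary point $f$ has a finite nonzero angular limit, and there $yf'/f\to0$ nontangentially by Koebe's theorem. The chain rule now gives $\phi_h(x+iy)-\phi_f(\chi(x)+i\chi'(x)y)\to0$ for a.e.\ $x$. So $h$ satisfies \eqref{typical}.
\end{proof}

\subsection{The upper bounds}
The next lemma is the argument of \cite{BIPS} at the exponent zero, and we claim no novelty for it. See also \cite{He2} for the use of this method in estimating the asymptotic variance.

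\begin{lemma}\label{variance}
If $h$ is a Green parametrization, then
$$\sup_{0<\eta<1}\int_0^1\!\!\int_0^{2\pi}\big(|\eta-\phi_h|^2-1\big)y^{\eta-1}\,dx\,dy<\infty.$$
\end{lemma}

\begin{proof}
We may assume that $h$ is univalent across $\R$. Indeed, the bounds below are uniform for the maps $h(\cdot+i\delta)$, $0<\delta<1$, and dominated convergence applies as $\delta\to0$.

Let $\kappa=(1+\eta)/2$. For $\xi\notin h(\R)$, consider on the half-cylinder
$$V=\frac{y^\kappa}{|h-\xi|},\qquad\Xi=h-\frac{iyh'}\kappa,\qquad W=\frac{\kappa y^{\kappa-1}}{|h'|}.$$
Differentiation gives
$$2\partial\log V=-\frac{i\kappa}y\,\frac{\Xi-\xi}{h-\xi},\qquad J:=\det D\Xi=\frac{|h'|^2}{4\kappa^2}\big(|\eta-\phi_h|^2-1\big).$$
So the critical points of $V$ are the solutions of $\Xi=\xi$, and $V=W$ at them. If $\xi$ is a regular value of $\Xi$, the index of $\nabla V$ at such a point is $-\sgn J$.

Take the ray that starts at a point of $E_0$ farthest from $\xi$ and points away from $\xi$. On it $V\circ h^{-1}=G_0^\kappa/|z-\xi|\le s_0$, with $s_0$ independent of $\xi$ and $\eta$. Thus, for $s>s_0$, no loop in $\{V>s\}$ goes around the cylinder. The function $\log V$ is superharmonic, and $V\to0$ at both ends. Hence, for regular $s>s_0$, the components of $\{V>s\}$ are Jordan domains. By univalence $V$ has at most one pole, so the index theorem gives
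$$\sum_{\Xi(w)=\xi,\ W(w)>s}\sgn J(w)=\#\{\text{poles}\}-\#\{\text{components}\}\le0.$$
Integrate against $2s\,ds$ over $s>s_0$, and then over $\xi\in\C$. The area formula yields
$$\iint(W^2-s_0^2)_+\,J\,dx\,dy\le0.$$
This integral converges absolutely, since $4W^2J=(|\eta-\phi_h|^2-1)y^{\eta-1}$ and $W<s_0$ for large $y$. Its part over $y>1$ is bounded uniformly in $\eta$. So is $\iint_{y<1}|J|\lesssim\iint_{y<1}|h'|^2$, and the lemma follows.
\end{proof}

Now let $h$ and $\varrho$ be as in Lemma \ref{extremal}. Multiply the integral in Lemma \ref{variance} by $\eta$ and let $\eta\to0$. Since Ces\`aro convergence implies Abel convergence, we get $\int|\zeta|^2d\varrho\le1$. By Cauchy's theorem, $\int_0^{2\pi}(h''/h')^2dx$ does not depend on $y$, so \eqref{typical} also gives $\int\zeta^2d\varrho=0$. Hence
$$\int(\real\zeta)^2d\varrho=\int(\imag\zeta)^2d\varrho\le\frac12.$$
As $\theta_\CC^2<\int\|\zeta\|^2d\varrho$, the proof of Theorem \ref{thmB} is complete. \qed

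\section{Finitely connected domains and proof of Theorem \ref{thmA}}

In this section $E_0$ is connected, $h$ is its Green parametrization, and $\Phi_t$ is a motion with direction $\eps$. We regard $\eps$ as a periodic function in $\UH$. Put $r(w)=y|h'(w)|$ and
$$\ell_t(w)=\log\big|\Phi_t(h(w)+r(w))-\Phi_t(h(w))\big|.$$
This is a harmonic function of $t$. Its derivative is described by the following lemma, which is proved after the theorem.

\begin{lemma}\label{firstvar}
The function $\dot\ell$ is slowly varying. Uniformly in $m$ and in short intervals $I$,
$$\DD_{I,m}\dot\ell=\frac1{|I|}\iint_{B_{I,m}}\real(\eps\phi_h)\frac{dx\,dy}y+O(1).$$
\end{lemma}

\subsection{Proof of Theorem \ref{thmA}}
We use Makarov's theorem in its pointwise form, see \cite{Ma} and \cite[Chapter VIII]{GaM}. For a.e.\ $x$, with $z=h(x)$,
$$|h'(x+iy)|=y^{o(1)},\qquad\omega_0(B(z,y))=y^{1+o(1)}\qquad(y\to0).$$
In particular $r(x+iy)$ and $|h(x+iy)-z|$ are both $y^{1+o(1)}$. Since $\Phi_t$ is quasisymmetric with a power modulus,
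$$\ell_t(x+iy)=\log\diam\Phi_t(B(z,y))+o(\log(1/y)).$$
Define
$$u_y(t)=\frac{2\ell_t(x+iy)}{\log y}-1.$$
The set $\Phi_t(B(z,y))$ lies between two discs centered at $\Phi_t(z)$ with comparable radii. Therefore
\begin{equation}\label{locdim}
\begin{gathered}
\text{the lower and upper local dimensions of $(\Phi_t)_*\omega_0$ at $\Phi_t(z)$}\\
\text{are the lower and upper limits of $2/(1+u_y(t))$ as $y\to0$.}
\end{gathered}
\end{equation}

By the H\"older estimates for $\Phi_t$ and $\Phi_t^{-1}$, the harmonic functions $u_y$ are locally uniformly bounded in $\D$ as $y\to0$. The upper local dimension of a planar measure is at most $2$ almost everywhere, and we apply this for a countable dense set of parameters $t$. It follows that, for a.e.\ $x$, every limit function $u$ of $u_y$ is harmonic, with $u\ge0$ and $u(0)=1$.

\emph{The bounds.} By Lemmas \ref{firstvar} and \ref{box}, we can apply Lemma \ref{mart} to $\pm\dot\ell$ with any $a>\theta=\theta_\CC$. Thus $|\dot u|\le2\theta$ for a.e.\ $x$ and every limit function. Lemma \ref{harnack} gives $1/K_\theta\le u(k)\le K_\theta$. By \eqref{locdim}, the local dimensions of $(\Phi_k)_*\omega_0$ lie almost everywhere between $2/(K_\theta+1)$ and $2K_\theta/(K_\theta+1)$. In view of Lemma \ref{motion}, both bounds hold when $E$ is connected.

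If $E$ has finitely many components, those reduced to a point carry no measure. On any other component $E'$, the maximum principle gives $\omega|_{E'}\le\omega_{\widehat\C\setminus E',A}$. So both bounds hold for $E$.

\emph{The examples.} Take $h$ from Lemma \ref{extremal}. Choose $\eps\in S_\CC$ with $\real(\eps\phi_h)=\|\phi_h\|$ for $y\le1$, and $\eps=0$ for $y>1$. Let $\mu_t=t\eps\,(\overline{g'}/g')\mathbf 1_{\Omega_0}$. The function
$$F(w)=\dot\ell(w)-\int_y^1\|\phi_h(x+is)\|\frac{ds}s$$
is slowly varying, because $\phi_h$ and $y\nabla\phi_h$ are bounded for $y\le1$. By Lemma \ref{firstvar}, $\DD_{I,m}F=O(1)$. Lemma \ref{mart}, applied to $\pm F$ with large $m$, gives $F(x+iy)=o(\log(1/y))$ a.e.

Hence $\dot u=-2\theta$ for a.e.\ $x$ and every limit function. Lemma \ref{harnack}, applied to $u(t)$ and to $u(-t)$, gives
$$u(k)\le K_{-\theta},\qquad u(-k)\ge1/K_{-\theta}.$$
By \eqref{locdim} and \eqref{Ktheta}, the dimensions of $(\Phi_{\pm k})_*\omega_0$ satisfy the stated inequalities. Both are elliptic measures of class $\CC$, by Lemma \ref{converse} with $\pm\eps$. The optimality of $\theta_\CC$ follows on letting $k\to0$. \qed

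\subsection{The first variation}

\begin{proof}[Proof of Lemma \ref{firstvar}]
Let $v=\dot\Phi$, $U=(\partial v)\circ h$ and
$$Q(w)=\frac{v(h(w)+r(w))-v(h(w))}{r(w)},$$
so that $\dot\ell=\real Q$. Since $\bar\partial v=\dot\mu$ is bounded, its Beurling transform $\partial v$ is in BMO. By the John--Nirenberg and Morrey inequalities, $Q(w)$ differs by $O(1)$ from the mean of $\partial v$ on $B(h(w),r(w))$. By Koebe's theorem, $Q$ is therefore slowly varying, and $|U-Q|$ has bounded averages on the Whitney squares of $\UH$ in $\{y\le1\}$.

From $\bar\partial(\partial v)=\partial\dot\mu$ and $\dot\mu\circ h=\eps h'/\overline{h'}$ we obtain, in the sense of distributions,
\begin{equation}\label{dbar}
\bar\partial U=\partial\eps+\eps\,h''/h'.
\end{equation}
Let $b(y)$ equal $1$ on $[|I|/m,|I|]$, vanish outside $[|I|/(2m),2|I|]$, and satisfy $|b'|\lesssim1/y$. Set $\psi=b(y)(1-\dist(x,I)/y)_+$, and let $Q_0$ be the value of $Q$ at a top corner of $B_{I,m}$. Testing \eqref{dbar} with $\psi$ gives
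$$\iint\psi\eps\frac{h''}{h'}=\iint\eps\,\partial\psi-\iint(U-Q_0)\bar\partial\psi.$$

The part of the support of $\psi$ outside $B_{I,m}$ is covered by Whitney squares of total side length $\lesssim|I|$, and $|\nabla\psi|+|h''/h'|\lesssim1/y$. So, with an error $O(|I|)$, we may replace $\psi$ by $\mathbf 1_{B_{I,m}}$ on the left, drop the first term on the right, and replace $U$ by $Q$ in the second. The points with $x\notin I$ then contribute at most
$$C\int_0^{2|I|}\big(1+|\log(|I|/y)|\big)\,dy\lesssim|I|.$$
For $x\in I$ we have $\bar\partial\psi=\frac i2b'(y)$. Hence
$$\iint_{B_{I,m}}\eps\frac{h''}{h'}=-\frac i2|I|\,\DD_{I,m}Q+O(|I|).$$
Multiply by $2i/|I|$ and take real parts.
\end{proof}

\section{General domains and proof of Theorem \ref{thmC}}

A \emph{$\delta$-configuration} is a normalized pair $(E,A)$ with the following properties: $A=Id$ outside $\D$, the set $E$ is a finite union of closed discs $\Delta_j=\overline B(z_j,\delta)$, and the discs $4\Delta_j$ are disjoint and contained in $\D$. Its \emph{entropy} is
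$$H=\sum_jp_j\log\frac1{p_j},\qquad p_j=\omega(\Delta_j).$$
The theorem is a consequence of the next two lemmas.

\begin{lemma}\label{discretize}
Suppose that some normalized pair has $\dim_\HH\omega>d>d'>0$. Then for all small $\delta$ there is a $\delta$-configuration with $H\ge d'\log(1/\delta)$.
\end{lemma}

\begin{lemma}\label{finite}
Let $\theta'>\theta_\CC$. For every $\delta$-configuration there are a harmonic function $L$ in $\D$ and a number $T\ge0$ such that
\begin{gather}
L(k)=\log(1/\delta),\qquad2L(t)\ge H-O(1)\quad\text{locally uniformly in }\D,\label{L1}\\
L(0)=H+T+O(1),\label{L2}\\
|\dot L|\le\theta'H+C_0T+O(1).\label{L3}
\end{gather}
The $O(1)$ terms are bounded independently of $\delta$ and of the configuration. The constant $C_0$ depends only on $\theta'$ and $\CC$.
\end{lemma}

\subsection{Proof of Theorem \ref{thmC}}
Fix $\theta'\in(\theta_\CC,\theta)$ and set $\beta=2(\theta-\theta')/C_0$. Let $0<d'<\dim_\HH\omega$, and take the configurations of Lemma \ref{discretize} with $\delta\to0$. By \eqref{L1} and Harnack's inequality, a subsequence of the functions $2L/H-1$ converges to a harmonic function $u\ge0$ with $u(k)\le2/d'-1$. By \eqref{L2} and \eqref{L3},
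$$u(0)\ge1,\qquad|\dot u|\le2\theta'+C_0(u(0)-1).$$
If $u(0)\ge1+\beta$, Harnack's inequality gives $u(k)\ge(1+\beta)/K$. Otherwise $|\dot u|\le2\theta$, and Lemma \ref{harnack} for $u/u(0)$ gives $u(k)\ge1/K_\theta$. In both cases $2/d'-1\ge1/K'$, that is, $d'\le2K'/(K'+1)$. \qed

\subsection{Reduction to finitely many discs}

\begin{proof}[Proof of Lemma \ref{discretize}]
For a normalized pair, let $Z$ be the set of $z\in E$ such that $G(\zeta)=O(|\zeta-z|^d)$ as $\zeta\to z$. By \eqref{Gomega}, $Z$ contains the points of $E$ where the lower local dimension of $\omega$ exceeds $d$. So the given pair $(E^0,A^0)$ has $\omega^0(Z^0)>0$. We rescale it so that $E^0\subset\frac12\D$ and $A^0=Id$ outside $\frac12\D$.

\emph{Step 1: the supremum of $\omega(Z)$ over all normalized pairs is $1$.} Take a pair $(E,A)$ and a number $\eta$ with $0<\eta<\omega(Z)<1$. Let $q(z)=\omega^z(Z)$, and let $\Sigma$ be a finite union of closed Whitney squares of the bounded open set $\{z\in\Omega:q(z)<\eta\}$. Map $\D$ by a similarity onto the disc $B_R$ inscribed in each of these squares $R$. Add the image of $E^0$ to $E$, and replace $A$ in $B_R$ by the copy of $A^0$. This gives a normalized pair $(E',A')$.

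By the maximum principle, $G'$ is at most a constant multiple of $G$ off $\Sigma$, and of the copy of $G^0$ in each $B_R$. So $Z'$ contains $Z$ and all the copies of $Z^0$.

The set $Z^0$ has positive elliptic measure in $\D\setminus E^0$. Otherwise its elliptic measure in $\widehat\C\setminus E^0$ would tend to zero as the pole approaches $E^0$, and so would vanish identically. By Harnack's inequality, $\omega'^{\,z}(Z')\ge c_1$ on each $\partial R$, where $c_1\in(0,1)$ depends only on $(E^0,A^0)$, $d$ and $\lambda$. If $\omega_\Sigma$ is the elliptic measure of $\Omega\setminus\Sigma$, it follows that
\begin{equation}\label{boost}
\omega'(Z')\ge\omega_\Sigma(Z)+c_1\omega_\Sigma(\Sigma),\qquad\omega(Z)\le\omega_\Sigma(Z)+\eta.
\end{equation}

We now choose $\Sigma$ so that $\omega_\Sigma(E\setminus Z)\le\eta$. Let $\omega_n$ be the elliptic measures of a regular exhaustion $\Omega_n$ of $\Omega$. Approximating $\mathbf 1_Z$ in $L^1(\omega)$ by continuous functions shows that $\int\min(q,1-q)\,d\omega_n\to0$. Let $\Sigma$ cover the compact set $\partial\Omega_n\cap\{q\le\eta/2\}$. The function $\omega_\Sigma^z(E\setminus Z)$, extended by zero to $\Sigma$, is a subsolution in $\Omega$ and is at most $1-q$. Hence, for large $n$,
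$$\omega_\Sigma(E\setminus Z)\le\int_{\{q>\eta/2\}}(1-q)\,d\omega_n\le\frac2\eta\int\min(q,1-q)\,d\omega_n\le\eta.$$
Then \eqref{boost} gives $\omega'(Z')\ge c_1+(1-c_1)\omega(Z)-\eta$. Since $\eta$ is arbitrarily small, the supremum is $1$.

\emph{Step 2: discretization.} Let $\eta>0$ be small. By Step 1 there are a pair $(E,A)$, a compact set $Z_*\subset E$ and a constant $C_*$ such that
$$\omega(Z_*)>1-\eta,\qquad G\le C_*\dist(\cdot,Z_*)^d.$$
We may assume that $E\subset\frac12\D$ and $A=Id$ outside $\D$. Let $E_\delta$ be the union of the closed discs $\Delta_j$ of radius $\delta$ centered at the points of $10\delta\Z^2$ within distance $100(n+1)\delta$ of $Z_*$. Here $n$ will depend only on $\eta$ and $\lambda$. For small $\delta$, $(E_\delta,A)$ is a $\delta$-configuration.

Let $\omega''$ be the elliptic measure of the unbounded component of the complement of $E\cup E_\delta$. Its Green function is at most $G$. So \eqref{Gomega} gives $p_j'':=\omega''(\Delta_j)\le C\delta^d$, with $C$ independent of $\delta$. By the maximum principle, $\omega''(E\setminus(Z_*\cup E_\delta))\le\eta$.

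The function $\omega''^{\,z}(Z_*\setminus E_\delta)$, extended by zero, is a subsolution off $Z_*$. Let $M_l$ be its supremum on $\{\dist(\cdot,Z_*)>100l\delta\}$. Suppose that $0\le l<n$ and $\dist(z,Z_*)=100(l+1)\delta$. Then the function is at most $M_l$ in $B(z,100\delta)$, and it vanishes on some $\Delta_j\subset B(z,20\delta)$. The weak Harnack inequality and the maximum principle give $M_{l+1}\le(1-c)M_l$. So $\omega''(Z_*\setminus E_\delta)\le\eta$ if $n$ is large.

Thus $\sum p_j''\ge1-2\eta$. The weights of $(E_\delta,A)$ satisfy $p_j\ge p_j''$, so those with $p_j>2p_j''$ have sum at most $4\eta$. Consequently $H\ge(1-4\eta)\big(d\log(1/\delta)-\log(2C)\big)$, which proves the lemma.
\end{proof}

\subsection{The estimate for finitely many discs}

\begin{proof}[Proof of Lemma \ref{finite}]
Take the motion of Lemma \ref{motion} and let $\Psi=\Phi_k^{-1}$. Since $\Psi$ is principal and conformal outside $\overline\D$, the set $E_0$ and the supports of $\mu_t$ lie in $\overline B(0,2)$. Put
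$$E_j=\Psi(\Delta_j),\qquad a_j=\Psi(z_j),\qquad b_j=\Psi(z_j+\delta),\qquad r_j=|a_j-b_j|\qquad(j\ge1),$$
and define
$$L(t)=-\sum_jp_j\log|\Phi_t(a_j)-\Phi_t(b_j)|.$$
Clearly $L(k)=\log(1/\delta)$. By quasisymmetry, $|\Phi_t(a_j)-\Phi_t(b_j)|^2$ is comparable to the area of $\Phi_t(E_j)$, locally uniformly in $t$. These sets are disjoint and lie in $\overline B(0,4)$. Jensen's inequality gives
$$H-2L(t)\le\log\sum_j|\Phi_t(a_j)-\Phi_t(b_j)|^2\le O(1),$$
which proves \eqref{L1}.

\emph{Step 1: collars.} By \eqref{Gomega}, the maximum principle and Harnack's inequality, there is $c=c(\lambda)\in(0,1)$ with $G>2cp_j$ on $\partial(2\Delta_j)$. By the maximum principle, $\{z\in\Psi(2\Delta_j):0<G_0<2cp_j\}$ is doubly connected. The function $e^{-ig/p_j}$ maps it conformally onto $\{1<|\zeta|<e^{2c}\}$, so it contains no critical point of $G_0$. Let
$$D_j=\{z\in\Psi(2\Delta_j):G_0<cp_j\}.$$
Then $\diam D_j\approx r_j$, and Koebe's theorem in the annulus gives
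\begin{equation}\label{collar}
\dist(\cdot,E_j)\approx r_j,\qquad|g'|\approx p_j/r_j,\qquad|g''|\lesssim p_j/r_j^2\qquad\text{on }\partial D_j.
\end{equation}

\emph{Step 2: proof of \eqref{L2}.} This is the critical point identity used in \cite{JW}. Write $G_0=\gamma+\int\log|\cdot-\zeta|\,d\omega_0(\zeta)$, where $\gamma\ge-\log2$, and let $Y=\gamma+\log(4e)\ge1$. Then $G_0<Y$ on $\overline B(0,2)$, which contains all the critical points, and $|g'|\approx1$ on $\{G_0=Y\}$. For noncritical $y>0$, the number of curves in $\{G_0=y\}$ is
$$N(y)=1+\#\{\text{critical points with }G_0>y\},$$
where multiplicities are counted. Define
$$T=\int_0^YN(y)\,dy=Y+\sum_{g'(z)=0}G_0(z).$$

The tangent to a level curve turns by $2\pi$. By the Cauchy--Riemann equations, the integral $\frac1{2\pi}\int\log|g'|\,|dg|$ over one level curve therefore has derivative $-1$ in $y$. The sum of these integrals over $\{G_0=y\}$ is continuous in $y$ and is $O(1)$ at $y=Y$. So it tends to $T+O(1)$ as $y\to0$. Moving the curve around each $E_j$ up to $\partial D_j$ changes the sum by $\sum cp_j=c$. By \eqref{collar}, $\sum p_j\log(p_j/r_j)=T+O(1)$, which is \eqref{L2}.

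\emph{Step 3: the derivative.} Let
$$Q_j(z)=\frac{p_j}{(z-a_j)(z-b_j)},\qquad P_j(z)=\int_{E_j}\frac{d\omega_0(\zeta)}{(z-\zeta)^2}.$$
Since $\dot\Phi$ is the Cauchy transform of $\dot\mu$, we have $\dot L=\frac1\pi\real\int_\C\dot\mu\sum_jQ_j$. Also $\sum_jP_j=ig''$. By \eqref{collar},
$$\int_{\C\setminus D_j}|Q_j-P_j|+\int_{D_j}|Q_j|\lesssim p_j.$$
The function $\sum_{l\ne j}P_l$ is holomorphic in $D_j$, and on $\partial D_j$ it equals $ig''-P_j=O(p_j/r_j^2)$. So its modulus has integral $O(p_j)$ over $D_j$. Hence, with $\Omega^*=\{G_0<Y\}\setminus\bigcup\overline{D_j}$,
$$\dot L=\frac1\pi\real\int_{\Omega^*}i\dot\mu g''+O(1).$$
We use the local coordinate $w=x+iy=g(z)$, with local inverse $h$. Since $h''/h'=-g''/g'^2$, the function $\phi_h$ is well defined off the critical points, and
\begin{equation}\label{Ldot}
\dot L=-\frac1{2\pi}\iint_{\Omega^*}\real(\eps\phi_h)\frac{dx\,dy}y+O(1).
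\end{equation}
To prove \eqref{L3}, it remains to show that
\begin{equation}\label{goal}
\iint_{\Omega^*}\|\phi_h\|\frac{dx\,dy}y\le2\pi\theta'H+CT+O(1).
\end{equation}
From here on, $C$ denotes constants depending only on $\theta'$ and $\CC$.

\emph{Step 4: the singular part of $\phi_h$.} In the flat metric $|dg|$, let $\rho(z)$ be the distance from $z$ to the critical set. Let $\ell(z)$ be the length of the level curve through $z$, which is defined for a.e.\ $z$. The local inverse $h$ continues to the disc of radius $\min\{y,\rho,\ell/2\}$ about $g(z)$.

It is univalent in that disc. Indeed, if $h(w_1)=h(w_1+s)$ with $s\neq0$, then $s$ is real and $h(\cdot+s)=h$ near $w_1$. This identity extends to wherever both sides are defined, which includes points of the horizontal diameter. So $|s|\ge\ell$, which is impossible. Koebe's theorem now gives
$$\frac{|\phi_h|}y\le C\Big(\frac1y+\frac1\ell+\frac{\mathbf 1_{\{\rho<y/2\}}}\rho\Big).$$

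The integral of $1/\ell$ over $\{0<G_0<Y\}$, with respect to $dx\,dy$, is exactly $T$. If $\rho<y/2$, the nearest critical point $z_0$ has $G_0(z_0)>\rho$. A critical point $z_0$ of multiplicity $n$ is a cone point of angle $2\pi(n+1)$, so it contributes at most $2\pi(n+1)G_0(z_0)$ to the integral of the last term. Therefore
\begin{equation}\label{sing}
\iint_X|\phi_h|\frac{dx\,dy}y\le C\iint_X\frac{dx\,dy}y+CT\qquad\text{for every Borel set }X\subset\Omega^*.
\end{equation}

\emph{Step 5: counting boxes.} Continue $h$ downwards from $\infty$ along vertical lines, stopping at critical points. This gives a conformal map from $\UH/2\pi\Z$, minus finitely many slits $\{x_l\}\times(0,y_l]$, onto a subset of full area of $\Omega_0$. A critical point of multiplicity $n$ stops at most $n+1\le2n$ lines, so
$$\sum_ly_l\le2T.$$
The lines between two consecutive slits all enter the same $D_j$, at the height $y_*(x)=cp_j$. These two slits are taller than $cp_j$, since the collar has no critical points. The lines entering $D_j$ have total measure $2\pi p_j$, and $\Omega^*$ corresponds to $\{y_*(x)<y<Y\}$.

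Fix $m$ and $m'$ as in Lemma \ref{box} for $\theta'$. Consider the boxes $B_{I,m}$ over the $m$-adic arcs $I$ of $\R/2\pi\Z$ with $|I|\le1/m'$. Call a box \emph{good} if $m'I\times(|I|/m',m'|I|)$ meets no slit, and \emph{bad} otherwise.

A slit of height $y_l$ spoils only arcs with $|I|<m'y_l$, and at most $m'+2$ of them in each generation. So the bad boxes have total $dx\,dy/y$ measure at most $CT$. The part of $\{y<Y\}$ above all the boxes has measure at most $C+2\pi\log Y\le CT$. By \eqref{sing}, these two regions contribute at most $CT$ to \eqref{goal}.

Finally, let $B_{I,m}$ be a good box that meets $\Omega^*$. If $I$ contains no $x_l$, then $y_*$ is constant on $I$ and smaller than $|I|$. If it contains some $x_l$, then $y_*\le|I|/m'$ a.e.\ on $I$, since the slits based in $I$ have at most this height. In both cases the box lies in $\{y_*(x)/m<y\le1\}$, up to a null set. The measure of this region is
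$$2\pi\sum_jp_j\log\frac m{cp_j}=2\pi H+O(1).$$
By Lemma \ref{box}, the good boxes contribute at most $2\pi\theta'H+O(1)$. This proves \eqref{goal}, and \eqref{L3} follows from \eqref{Ldot}.
\end{proof}

\section{Large ellipticity and proof of Proposition \ref{propD}}

In this section all constants are absolute. Let $\CC=\gen$ and $\lambda=\Lambda^2$, so that $K\approx\Lambda^2$. Fix an odd integer $N\in[K^2,K^2+2]$ and put $s_j=2\pi N^{-j}$. Take $E_0=\overline\D$, with $h(w)=e^{-iw}$. Set $\eps=0$ for $y>2\pi$, and
$$\eps=i\,\sgn\sin(N^jx)\qquad\text{for }s_{j+1}<y\le s_j,\quad j\ge0.$$
Choose $\Phi$ as in Lemma \ref{converse} and preserving the unit circle. Its lift $f:\UH\to\UH$ has Beltrami coefficient $k\eps$. The matrix $A$ of that lemma consists of rotations, so $\Lambda A$ satisfies \eqref{ell2} and has the same elliptic measure. After an inversion, it suffices to show that $f$ maps a subset of full measure of $\R$ to a set of dimension $\lesssim K^{-1}\log K$.

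Let $J$ be an interval of length $s_j$ centered at $x_0\in s_j\Z$. Consider the curves
$$\gamma_s=\{w\in\UH:|x-x_0|+y=s\},\qquad s_j/4<s<s_j/2.$$
Let $\partial_\gamma f$ be the tangential derivative and $J_f$ the Jacobian. By the choice of $\eps$, the quotient $|\partial_\gamma f|^2/J_f$ equals $1/K$ where $y>s_{j+1}$. On the rest of $\gamma_s$, which has length $\lesssim s_j/N$, it is at most $K$. So its integral over $\gamma_s$ is $\lesssim s_j/K$ for a.e.\ $s$. By the Cauchy--Schwarz inequality and integration in $s$, the family $\{f(\gamma_s)\}$ has modulus $\gtrsim K$.

These curves join the two components of $f(J\setminus\frac12J)$ in $\UH$. The family of all such curves has modulus $\lesssim\log\big(2|f(J)|/|f(\frac12J)|\big)$. Therefore
$$|f(\tfrac12J)|\le2e^{-cK}|f(J)|.$$

Since $N$ is odd, the intervals $J$ of successive generations are nested. For large $K$, at least a third of the children of $J$ lie in $\frac12J$. By the law of large numbers, for a.e.\ $x$ and all large $n$, the interval $J$ of generation $n$ containing $x$ satisfies $|f(J)|\le e^{-cKn/5}$. There are $N^n$ intervals of generation $n$ in a period. So the image of this set of full measure has dimension at most $5\log N/(cK)\lesssim K^{-1}\log K$. \qed

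\end{document}
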